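# A one-sweep proof of the Kenyon–Wu Pfaffian formula for symplectic multiwebs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenyon and Wu proved that, for a planar graph with an $\mathrm{Sp}(2n)$-connection, the Pfaffian of the twisted adjacency matrix is, up to sign, the sum of the traces of all $2n$-multiwebs. We give a self-contained proof of less than a page. The formula is the multinomial theorem in an exterior algebra, combined with one reordering identity that is proved by moving a horizontal line across the graph. The proof also determines the sign and allows arbitrary matrices on the edges.

## 1. Introduction

The main theorem of Kenyon and Wu [KW, Theorem 4, and Theorem 5 with edge weights] states that

$$\operatorname{Pf}\tilde H=\pm\sum_{m\in\Omega_{2n}}\operatorname{Tr}(m).$$

The terms are defined in Section 2. Both sides expand into the same monomials, so the difficulty lies entirely in the signs.

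**Previous proofs.** The only proof of this theorem that I know of is the original one. It has four steps.

1. Expand the Pfaffian over the dimer covers of a nonplanar blow-up of the graph, and reduce to comparing two covers that differ along one cycle.
2. Compute the change in the Pfaffian sign, and the change in each vertex sign along the projection of that cycle. The projection is a closed walk that may revisit vertices.
3. Control the product of the vertex signs by counting crossings with a curve pushed off the walk.
4. Match the two answers using a deformation lemma on the cilia and descending edges of a closed polygon.

The bipartite determinantal analogue is due to Douglas, Kenyon and Shi [DKS]. Kenyon and Ovenhouse [KO] extended it to ranks that vary from vertex to vertex, again by comparing configurations along cycles. Tata [T] treats the bipartite theorem on surfaces, using Grassmann variables and spin structures.

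**What is new.** The proof below replaces all four steps by one identity, Lemma 2, whose inductive step is a single line. It never compares two configurations. It uses no blow-up, cycles, faces, Kasteleyn orientations or deformations of curves. Multiple edges need no separate treatment, because the factorials in the definition of the trace are those of the multinomial theorem. The result is slightly stronger than the original: the sign is determined, and the edge matrices need not be symplectic or even invertible.

**Credit for the tools.** The exterior-algebra expression for the Pfaffian is classical; see [CR, Appendix A] for its use with dimers. Grassmann variables are applied to bipartite webs in [T] and [DKOPT, Appendix A]. Lemma 2 is a form of a principle familiar in physics, that a planar network of even tensors can be contracted with anticommuting variables; see [B] and [WEA, Appendix A]. The nesting of pairs in its proof resembles Plechko's mirror ordering for the Ising model [P]. The observation made here is that Kenyon and Wu's cilia and orientations make this principle hold with no sign corrections, and that their theorem follows at once. No result of these papers is assumed.

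## 2. Definitions and statement

**The graph.** Let $G=(V,E)$ be a finite plane graph whose vertices have distinct heights. Number them $1,\dots,N$ from bottom to top. The edges may be straight segments, as in [KW], or more generally polygonal arcs along which the height strictly increases. Parallel edges are therefore allowed. We call such a graph *upward*.

We use the standard orientations and cilia of [KW, §3.2]. Edges are oriented upward, and the half-edges at a vertex are read counterclockwise from a mark, the *cilium*, that points left. Let $a_1,\dots,a_p$ be the edges entering $v$ and $b_1,\dots,b_q$ the edges leaving it, each listed from left to right.

```
              b_1 ... b_q
                \  |  /
       cilium ---- v
                /  |  \
              a_1 ... a_p
```

The order at $v$ is then

$$a_1,\dots,a_p,\;b_q,\dots,b_1. \tag{1}$$

**The matrix.** Give each edge $e$ a real or complex $2n\times2n$ matrix $B_e$. Let $H$ be the antisymmetric matrix, indexed by the pairs $(v,i)\in V\times\{1,\dots,2n\}$ in lexicographic order, that has zero diagonal blocks and

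$$H_{(u,i),(v,j)}=\sum_{e:\,u\to v}B_e(i,j)\qquad(u<v).$$

**Traces.** A *$2n$-multiweb* is a function $m:E\to\mathbb Z_{\ge0}$ with $\sum_{e\ni v}m_e=2n$ at every vertex $v$. Let $\Omega_{2n}$ be the set of these. Let $\Gamma_m$ be the upward graph obtained by replacing each edge $e$ with $m_e$ copies drawn side by side, each carrying the matrix $B_e$.

A *colouring* $c$ gives each edge $f$ of $\Gamma_m$ two colours in $\{1,\dots,2n\}$: a colour $i_f$ on its lower half and a colour $j_f$ on its upper half. Read the $2n$ colours at $v$ in the order (1). Let $\operatorname{sgn}_v(c)$ be the sign of this list if it is a permutation, and $0$ otherwise. The *trace* of $m$ is

$$\operatorname{Tr}(m)=\frac1{\prod_e m_e!}\sum_c\ \prod_v\operatorname{sgn}_v(c)\prod_{f\in E(\Gamma_m)}B_f(i_f,j_f). \tag{2}$$

> **Theorem 1.** For every upward plane graph and all matrices $B_e$,
> $$\operatorname{Pf}H=\sum_{m\in\Omega_{2n}}\operatorname{Tr}(m).$$

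**The Kenyon–Wu theorem is a special case.** Let $J=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix}$, and let $\phi_{uv}=\phi_{vu}^{-1}\in\mathrm{Sp}(2n)$ be a connection. For an edge $e:u\to v$ take

$$B_e(i,j)=(J\phi_{uv})_{ji}.$$

The trace in [KW, §3.3] places at each vertex of $\Gamma_m$ the codeterminant, which is the tensor with coordinates $\operatorname{sgn}_v(c)$. It contracts vectors $y,z$ on the lower and upper halves of $u\to v$ by $z^tJ\phi_{uv}y$, and divides by $\prod_e m_e!$. In coordinates this is (2).

Since $(J\phi_{uv})^t=-J\phi_{vu}$, we have $H_{(u,i),(v,j)}=(J\phi_{uv})_{ji}$ for adjacent $u,v$ in either order. These are the weights that [KW, §4] assigns to the pairs $(u,i)\to(v,j)$, so $H$ is their $\tilde H$ (see also Section 5). Replacing $B_e$ by $w_eB_e$ multiplies $\operatorname{Tr}(m)$ by $\prod_e w_e^{m_e}$, which gives their weighted theorem.

## 3. The proof

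In an exterior algebra, elements of degree one anticommute, so elements of even degree are central.

> **Lemma 2.** Let $\Gamma$ be an upward plane graph in which every vertex has even degree. Attach degree-one elements $s_f$ and $t_f$ of an exterior algebra to the lower and upper halves of each edge $f$. Let
> $$W_v=t_{a_1}\cdots t_{a_p}\,s_{b_q}\cdots s_{b_1}$$
> be the product of the elements at $v$ in the order (1). Then
> $$\prod_v W_v=\prod_f s_ft_f .$$

All the factors $W_v$ and $s_ft_f$ are central, so the order of each product is immaterial.

*Proof.* Move a horizontal line upward. We claim that whenever it avoids the vertices and crosses the edges $f_1,\dots,f_k$ from left to right,

$$\prod_{v\text{ below the line}}W_v=\Big(\prod_{f\text{ wholly below the line}}s_ft_f\Big)\;s_{f_k}\cdots s_{f_1}. \tag{3}$$

Below the graph this says $1=1$, and above the graph it is the lemma.

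Because edges do not cross, the list $f_1,\dots,f_k$ changes only when the line passes a vertex $v$. There the consecutive block $a_1,\dots,a_p$ is replaced by $b_1,\dots,b_q$; either block may be empty. So just below $v$,

$$s_{f_k}\cdots s_{f_1}=R\;s_{a_p}\cdots s_{a_1}\;L,$$

where $R$ and $L$ come from the edges passing to the right and to the left of $v$. Multiply (3) by $W_v$. Since $W_v$ is central, we may insert it just before $L$. Then we pull out the central pairs $s_{a_i}t_{a_i}$, innermost first:

$$R\;s_{a_p}\cdots s_{a_1}\;\underbrace{t_{a_1}\cdots t_{a_p}\;s_{b_q}\cdots s_{b_1}}_{W_v}\;L=\Big(\prod_{i=1}^p s_{a_i}t_{a_i}\Big)\,R\;s_{b_q}\cdots s_{b_1}\;L .$$

This gives (3) just above $v$. $\square$

*Proof of Theorem 1.* Take the exterior algebra on generators $x_{v,i}$, and put

$$X_v=x_{v,1}\cdots x_{v,2n},\qquad X=X_1\cdots X_N,\qquad Q_e=\sum_{i,j}B_e(i,j)\,x_{u,i}\,x_{v,j}\quad\text{for }e:u\to v .$$

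Then $\sum_eQ_e=\sum_{\alpha<\beta}H_{\alpha\beta}\,x_\alpha x_\beta$, and

$$(\operatorname{Pf}H)\,X=\frac1{(nN)!}\Big(\sum_eQ_e\Big)^{nN}=\sum_{\substack{m:E\to\mathbb Z_{\ge0}\\ \sum_e m_e=nN}}\ \prod_e\frac{Q_e^{m_e}}{m_e!}. \tag{4}$$

The first equality is the definition of the Pfaffian: each pairing of the indices occurs $(nN)!$ times in the power, and sorting the generators produces its sign. The second is the multinomial theorem for the commuting elements $Q_e$.

The term indexed by $m$ has degree $\sum_{e\ni v}m_e$ in the $2n$ generators at $v$, so it vanishes if any of these $N$ degrees exceeds $2n$. The degrees add up to $2nN$. Hence only multiwebs contribute.

Fix a multiweb $m$. The product $\prod_eQ_e^{m_e}$ has one factor for each edge of $\Gamma_m$, and choosing a summand in each factor means choosing a colouring $c$. For $f:u\to v$ put $s_f=x_{u,i_f}$ and $t_f=x_{v,j_f}$. Then $W_v=\operatorname{sgn}_v(c)\,X_v$, so Lemma 2 gives

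$$\prod_eQ_e^{m_e}=\sum_c\ \prod_fB_f(i_f,j_f)\prod_f s_ft_f=\sum_c\ \prod_fB_f(i_f,j_f)\prod_v\operatorname{sgn}_v(c)\;X .$$

By (2), the term indexed by $m$ in (4) is $\operatorname{Tr}(m)\,X$. $\square$

This completes the proof. It does not depend on the two remaining sections.

## 4. Arbitrary ranks

Evenness of the degrees was needed only to move $W_v$ past $L$. Keeping the sign from that move gives a Pfaffian analogue of the theorem of [KO], for graphs that need not be bipartite.

Give each vertex a positive integer rank $d_v$, with $D=\sum_vd_v$ even. Give each edge $e:u\to v$ a $d_u\times d_v$ matrix $B_e$. A multiweb now has degree $d_v$ at $v$. Its trace is given by (2), with colours $1,\dots,d_v$ at $v$.

From each vertex of odd rank draw an open horizontal ray to the left, and let $r_e$ be the number of these rays that meet $e$. Define $K$ in the same way as $H$, using the matrices $(-1)^{r_e}B_e$.

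> **Theorem 3.** $\operatorname{Pf}K=\sum_m\operatorname{Tr}(m)$, where the sum is over the multiwebs with degrees $d_v$.

*Proof.* Repeat the proof of Lemma 2 for $\Gamma_m$, multiplying (3) on the right by $W_1,\dots,W_N$ in turn. Moving $W_v$ past $L$ now costs $(-1)^{d_v\ell_v}$, where $\ell_v$ is the number of edges of $\Gamma_m$ passing to the left of $v$. The rest of the step is unchanged.

Counting the intersections of rays with edges in two ways gives $\sum_{v:\,d_v\text{ odd}}\ell_v=\sum_er_em_e$. Therefore

$$W_1\cdots W_N=(-1)^{\sum_er_em_e}\prod_fs_ft_f .$$

Now repeat the proof of Theorem 1, with exponent $D/2$ and with $(-1)^{r_e}Q_e$ in place of $Q_e$. This replacement multiplies the term indexed by $m$ by the same sign $(-1)^{\sum_er_em_e}$, and the two signs cancel. $\square$

When every $d_v=1$, the multiwebs are the perfect matchings and the trace is the product of the edge weights. Theorem 3 is then Kasteleyn's theorem [K], with explicit signs. For other proofs of that case that work from a drawing, see [S].

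## 5. Two remarks on conventions

**Indices.** The matrix in [KW] is written in block form as $H_{uv}=J\phi_{uv}$. In their trace, the column index of $J\phi_{uv}$ is the colour at $u$ and the row index is the colour at $v$. The block must be read in the same way, as we have done. Placing it in block column $u$ and block row $v$ gives $H^t=-H$, which changes the Pfaffian only by the global sign $(-1)^{nN}$. The opposite index convention, used in both the matrix and the trace, is the case $B_e=J\phi_{uv}$ of Theorem 1.

**The drawing.** The proof in [KW] treats edges as straight segments, so our hypothesis includes theirs. Some such hypothesis is necessary, since with arbitrarily curved edges a left-pointing cilium can be put in any corner of a vertex.

For example, take a $4$-cycle with $n=1$ and the identity connection. The Pfaffian is $0$, because opposite vertices give equal rows. In a straight drawing, the two doubled matchings have trace $1$ each and the loop has trace $-2$. Now bend the edges near one vertex so that its cilium lies in the other corner. Only the trace of the loop changes, and the sum of the traces becomes $4$.
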